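# Unstable minimal annuli without curvature assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that two disjoint contractible $C^2$ Jordan curves in a compact Riemannian manifold bound a locally minimizing annulus. We prove that they bound an unstable minimal annulus of Morse index at most one, unless they bound two intersecting stable minimal discs or the manifold contains a stable minimal sphere. This strengthens a theorem of H. Kim. No curvature hypothesis is needed, and the given annulus need not be a strict minimizer.

## 1. Introduction

### Setting

Let $K$ be a smooth compact Riemannian manifold, of any dimension, whose boundary is empty or strictly convex. Let $\gamma_1,\gamma_2:S^1=\mathbb R/2\pi\mathbb Z\to K$ be $C^2$ embeddings with disjoint images $\Gamma_1,\Gamma_2$. A *monotone parametrization* of $\Gamma_i$ is a map $\gamma_i\circ\alpha$, where $\alpha:\mathbb R\to\mathbb R$ is continuous and nondecreasing and $\alpha(\theta+2\pi)=\alpha(\theta)+2\pi$.

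Put $C_L=[0,L]\times S^1$, with coordinates $(t,\theta)$. Let $X$ be the set of maps $u\in H^1(C_L,K)$, with $L=L(u)>0$ arbitrary, whose traces at $t=0$ and $t=L$ are monotone parametrizations of $\Gamma_1$ and $\Gamma_2$. The energy is
$$E(u)=\tfrac12\int_{C_L}|\nabla u|^2 .$$
Maps on different cylinders are compared after rescaling $t$ linearly to $[0,1]$.

Let $\mathcal S\subset X$ be the set of continuous maps, with the topology given by convergence of $L$ and convergence in $H^1\cap C^0$. A *relative minimizer* is a local minimum of $E$ in $\mathcal S$. It is *strict* if the only nearby maps of the same energy are its rotations in $\theta$.

Minimal annuli, discs and spheres are nonconstant weakly conformal harmonic maps, with monotone boundary values when there is a boundary. Branch points are allowed. The *Morse index* is that of the second variation of **area**, on normal fields compactly supported away from the boundary and the branch points. *Stable* means index zero. As in [K1], a minimal annulus is called *unstable* if it is not a relative minimizer.

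### Previous results

Struwe [St] developed critical point theory for minimal annuli in $\mathbb R^n$ by adjoining pairs of discs to the space of annuli. Jost and Struwe [JS] treated other topological types. Kim extended Struwe's mountain pass theorem to manifolds; see also her later work on Morse theory [K2].

**Kim's theorem** ([K1, Theorem 4.2]). *Let $\Gamma_1,\Gamma_2$ be $C^3$ curves in a manifold $N$, and assume one of the following.*

- *(C1) The curves and all competitors lie in a ball that is within the normal range of all its points and has radius less than $\pi/(2\sqrt\kappa)$, where $\kappa$ bounds the sectional curvature from above.*
- *(C2) $N$ is compact with nonpositive sectional curvature, and the annuli lie in a fixed homotopy class obtained by joining two discs.*

*Suppose that the least-area discs spanning $\Gamma_1$ are disjoint from those spanning $\Gamma_2$, and that there is a strict relative minimizer of annulus type. Then there is an unstable minimal annulus, or one of the curves bounds a minimal disc that does not have least area.*

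The disjointness hypothesis is stated here as it is used in the proof in [K1], namely for all pairs of least-area discs.

For general targets, the perturbation method of Ji–Wang [JW] and Ji [J] has to contend with bubbling of minimal spheres, stable or not. The harmonic replacement constructions of Lin–Sun–Zhou [LSZ] for discs and of Cheng–Zhou [CZ] for closed surfaces produce bubble trees. In codimension one, for boundaries lying on a convex hypersurface, there are also White's degree theory [W] and the mountain pass theorems of De Lellis–Ramic [DR] and Montezuma [Mo]. The latter two do not prescribe the topological type.

### The new result

**Theorem A.** *Suppose that $\Gamma_1$ is contractible in $K$ and that $A\in\mathcal S$ is a relative minimizer. Then the min-max value $W\ge E(A)$ defined in (2.1) is finite, and at least one of the following holds.*

- *(a) The curves bound an unstable minimal annulus of area $W$ and Morse index at most one. If $\pi_2(K)=0$, it is homotopic to $A$.*
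- *(b) The curves bound **stable** minimal discs $v_1,v_2:\overline D\to K$ whose images **intersect**, and $\operatorname{Area}(v_1)+\operatorname{Area}(v_2)=W$.*
- *(c) $K$ contains a **stable** minimal sphere of area at most $W$.*

*If $A$ is strict and (c) fails, then $W>E(A)$.*

Alternative (c) is impossible if $K$ has nonpositive curvature or carries a strictly convex function. It is also impossible in closed three-manifolds of positive Ricci curvature, and in closed manifolds of dimension at least four with positive isotropic curvature ([MM]; see [KS, §1.1]). In particular it is impossible in the whole round sphere $S^n$, $n\ge3$, whereas [K1] requires a hemisphere.

**Corollary B.** *Suppose that $K$ contains no stable minimal sphere, that $\Gamma_1$ is contractible, and that every stable minimal disc spanning $\Gamma_1$ is disjoint from every stable minimal disc spanning $\Gamma_2$. If the curves bound any minimal annulus, then they bound an unstable one.*

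Indeed, either the given annulus is unstable or Theorem A applies to it.

Theorem A implies Kim's theorem (see §5) and improves it in four ways.

1. Conditions (C1) and (C2) are removed. Unstable minimal spheres, of any area, are no obstruction.
2. An unspecified disc of non-least area is replaced by two stable intersecting discs of total area exactly $W$. No separation hypothesis is made.
3. The annulus has index at most one.
4. The minimizer $A$ need not be strict, and the curves need only be $C^2$.

To my knowledge the theorem is new, and in this precise form it is new even in $\mathbb R^n$, where one takes $K$ to be a large ball.

Alternative (b) cannot be omitted. Take two concentric, equally oriented circles in a plane of $\mathbb R^n$. The ring between them minimizes energy. Every minimal annulus spanning them is planar, hence holomorphic or antiholomorphic. By the argument principle it is a conformal parametrization of the ring, so there is no unstable annulus. I do not claim that (c) is necessary.

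### Method

We use connected subsets of sublevel sets in a weak topology, in the tradition of Morse–Tompkins [MT] and Courant [C]. Two observations drive the proof.

First, minimizing energy on a connected component of a sublevel set, with suitable traces fixed, produces a stable harmonic map without leaving that component. Hence only stable spheres can cause loss of compactness. That stable harmonic maps are compact in the absence of stable spheres was observed by Hsu [Hs] and used in higher dimensions by Karpukhin–Stern [KS].

Second, a longest cylinder in the closure of such a component is stable under all variations that do not shorten it. These cylinders degenerate to stable discs with no neck between them.

## 2. The space of annuli

Regard $K$ as a domain in a closed manifold $N$, isometrically embedded in $\mathbb R^m$. Let $\Pi$ be the nearest point projection onto $N$. Let $R$ be the nearest point retraction onto $K$ of a small neighbourhood of $K$ in $N$. By strict convexity, $R$ does not increase lengths, so it does not increase energy.

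We use these standard facts about harmonic maps from surfaces to $N$.

- **(H1)** A weakly harmonic $H^1$ map on a disc or cylinder is smooth in the interior [Hé]. If its trace is continuous, it is continuous up to the boundary [Q]. It is then smooth up to any boundary circle on which it is constant.
- **(H2)** Isolated singularities of finite energy are removable, and harmonic spheres are weakly conformal [SU].
- **(H3)** A harmonic disc with constant boundary values is constant [Le]. A harmonic map on a connected surface that is constant on an open set is constant [Sa].
- **(H4)** Harmonic maps with locally uniformly bounded gradients subconverge in $C^\infty_{\rm loc}$.

A harmonic map is *$E$-stable* if the second variation of energy is nonnegative on compactly supported fields. This property is conformally invariant and passes to smooth local limits. By a logarithmic cutoff, it extends across removable singularities. For spheres it is equivalent to stability for area [EM, Theorem 1.1].

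### 2.1 The weak topology

From now on $X$ carries the metric
$$d(u,v)=\|u-v\|_{L^2(C_1)}+|\log L(u)-\log L(v)|.$$
A *local minimizer* means a local minimum of $E$ in $(X,d)$. The energy is lower semicontinuous. If $u_k\to u$ and $E(u_k)\to E(u)$, then the convergence is strong in $H^1$.

**Lemma 1.** *A sequence of monotone parametrizations $\gamma_i\circ\alpha_k$ that is bounded in $H^{1/2}$ has a subsequence converging either uniformly to a monotone parametrization or almost everywhere to a constant. The second case does not occur if every $\alpha_k$ fixes $0$, $2\pi/3$ and $4\pi/3$.*

*Proof.* Normalize $\alpha_k(0)\in[0,2\pi]$. By Helly's theorem a subsequence converges pointwise to a nondecreasing function $\alpha$, and $\gamma_i\circ\alpha\in H^{1/2}$. Functions in $H^{1/2}$ have no jump discontinuities, so every jump of $\alpha$ has size $2\pi$.

If $\alpha$ has no jump, the convergence is uniform. If it jumps at $\theta_0$, then it is constant on $(\theta_0,\theta_0+2\pi)$. This is incompatible with the three-point condition. ∎

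We have $E(u)\ge\pi\operatorname{dist}(\Gamma_1,\Gamma_2)^2/L(u)$. So a sequence in $X$ with $E$ and $L$ bounded subconverges, weakly in $H^1$, to a map on some cylinder. Either the limit is in $X$ and the traces converge uniformly, or one trace of the limit is constant.

It follows that each sublevel set $\{E\le c\}\subset X$ is **locally compact**. Otherwise some $u\in X$ would be a $d$-limit of maps of energy at most $c$ having a constant trace. Then $u$ would have a constant trace.

### 2.2 The min-max value

Write $u\sim_c v$ if $u$ and $v$ lie in a connected subset of $X$ on which $\sup E<c$. This is an equivalence relation on $\{E<c\}$. For $c>E(A)$, let $U_c$ be the class of $A$. Then
$$U_c=\bigcup_{E(A)<c'<c}U_{c'}.$$
Define
$$W=\inf\{c>E(A):\ L\text{ is unbounded on }U_c\}.\tag{2.1}$$

To see that $W<\infty$, choose $t_0$ such that $A(t_0,\cdot)$ is an $H^1$ loop. This loop is contractible, so there is a homotopy $B\in H^1(C_1,K)$ from it to a constant. Extend $B$ by that constant for $t\ge1$. Cut $A$ at $t_0$, and insert $B|_{[0,r]\times S^1}$ followed by its mirror image. As $r$ runs through $[0,\infty)$, this gives a path in $X$ starting at $A$, with $L=L(A)+2r$ and $E\le E(A)+2E(B)$.

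**Lemma 2.** *If $A$ belongs to a compact, relatively open subset $Y$ of $\{E\le c\}$, then $W>c$.*

*Proof.* For small $r>0$, the set $\{E\le c+1,\ d(\cdot,Y)\le r\}$ is compact and meets $\{E\le c\}$ only in $Y$. By lower semicontinuity there is $\varepsilon>0$ such that $E\ge c+\varepsilon$ on $\{d(\cdot,Y)=r\}$. Hence $U_{c+\varepsilon}\subset\{d(\cdot,Y)<r\}$, where $L$ is bounded. ∎

### 2.3 Variations

A *variation*, with parameter $s$ near $0$ in $\mathbb R$ or $\mathbb R^2$, consists of:

- smooth $\mathbb R^m$-valued fields $\xi_l$, compactly supported in the interior of the cylinder;
- a smooth family $a_s$ of positive symmetric $2\times2$ matrix functions, with $\det a_s=1$, $a_0=I$, and $a_s=I$ near the boundary.

These functions are transferred between cylinders by rescaling $t$. For $w\in X$ put
$$w_s=\Pi\Big(w+\sum_l s_l\xi_l\Big),\qquad F_w(s)=\frac12\int_{C_{L(w)}}a_s^{ij}\,\partial_iw_s\cdot\partial_jw_s ,$$
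where $\partial_1=\partial_t$ and $\partial_2=\partial_\theta$. Thus $F_w(s)$ is the energy of $w_s$ for the metric $a_s^{-1}$.

Let $\psi:(C_{L(w)},a_s^{-1})\to C_{L'}$ be the orientation-preserving conformal diffeomorphism with $\psi(0,0)=(0,0)$. It is built from the harmonic function with boundary values $0$ and $1$ and its conjugate. Hence $L'$ and $\psi$ depend continuously on $(s,L(w))$, the latter in $C^1$. Define
$$\Phi(w,s)=R\circ w_s\circ\psi^{-1}\in X .$$
The map $\Phi$ is continuous, and
$$\Phi(w,0)=w,\qquad F_w(0)=E(w),\qquad E(\Phi(w,s))\le F_w(s).\tag{2.2}$$
If $w_k\to w$ strongly in $H^1$, then $F_{w_k}\to F_w$ in $C^2$ near $0$, by dominated convergence.

The capacity of $C_{L'}$ is $2\pi/L'$. Using $t/L(w)$ as a test function gives
$$\int_{C_{L(w)}}(a_s^{11}-1)\le0\quad\Longrightarrow\quad L(\Phi(w,s))\ge L(w).\tag{2.3}$$

Suppose that $u$ is minimal and the $\xi_l$ are normal fields supported away from its branch points. Let $g_s$ be the metric induced by $u_s$. Take $a_s=\sqrt{\det g_s}\,g_s^{-1}$ on the supports of the fields, and $a_s=I$ elsewhere. Then
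$$F_u(s)=\operatorname{Area}(u_s).\tag{2.4}$$

**Lemma 3.** *Suppose that $F_u'(0)\ge0$ for every one-parameter variation satisfying $\int(a^{11}_s-1)\le0$ for $s\ge0$. Then $u$ is harmonic and continuous, and*
$$u_t\cdot u_\theta=0,\qquad |u_\theta|^2-|u_t|^2=h\tag{2.5}$$
*for a constant $h\ge0$. If $F_u'(0)=0$ for every variation, then $u$ is a minimal annulus.*

*Proof.* Variations with $a_s=I$ and fields $\pm\xi$ show that $u$ is weakly harmonic, so (H1) applies. Next take $\xi=0$, $a_s^{11}=1+sb$ and $a_s^{12}=se$, with $b,e\in C_c^\infty$. The determinant fixes $a^{22}_s$, and
$$F_u'(0)=\tfrac12\int b\,(|u_t|^2-|u_\theta|^2)+2e\,u_t\cdot u_\theta .$$
This is nonnegative whenever $\int b\le0$, which gives (2.5). If it always vanishes, then $h=0$. ∎

If $u$ is a local minimizer, then by (2.2) every $F_u$ has a local minimum at $0$. So local minimizers are $E$-stable minimal annuli.

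### 2.4 Interpolation

**Lemma 4.** *For each $\eta>0$ there is $\delta(\eta)>0$, independent of $L$, with the following property. Let $u,v\in X$ have the same length and energies at most $W$, and suppose $\|u-v\|_\infty\le\delta(\eta)$. Then there is a path $y_s$ in $X$ with $y_0=v$, $y_1=u$ and*
$$E(y_s)<\max\{E(u),E(v)+\eta\}\qquad(0\le s<1).$$

*Proof.* On disjoint neighbourhoods of the $\Gamma_i$ in $\mathbb R^m$, choose a $C^2$ map $\vartheta$ to $S^1$ with $\vartheta\circ\gamma_i=\mathrm{id}$. Let $\chi$ be a smooth cutoff, compactly supported in these neighbourhoods and equal to $1$ on the curves.

For nearby points $p,q\in N$ close to $\Gamma_i$, take real representatives $\alpha,\beta$ of $\vartheta(p),\vartheta(q)$ with $|\alpha-\beta|<1$. Put
$$Q_s(p,q)=\chi(p)\big[\gamma_i((1-s)\alpha+s\beta)-(1-s)\gamma_i(\alpha)-s\gamma_i(\beta)\big],$$
and put $Q_s=0$ when $p\notin\operatorname{supp}\chi$. Define
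$$I_s(p,q)=\Pi\big((1-s)p+sq+Q_s(p,q)\big).$$
This is $C^2$ in $(s,p,q)$ near the diagonal of $N\times N$, with $I_0=p$ and $I_1=q$. On $\Gamma_i$ it interpolates the curve parameter linearly, so it preserves monotone parametrizations. Hence $y_s=R\circ I_s(v,u)$ is a path in $X$.

Let $\rho_s=I_s-(1-s)p-sq$. Its differential on $N\times N$ vanishes along the diagonal for every $s$. Therefore $d\rho_s$ and $\partial_sd\rho_s$ tend to zero uniformly as $|p-q|\to0$.

Put $f(s)=E(I_s(v,u))$ and $f_0(s)=E((1-s)v+su)$. By the chain rule and the energy bound, $|f'-f_0'|\le\eta/3$ on $[0,1]$ if $\delta(\eta)$ is small. Also $f(0)=f_0(0)=E(v)$, and $f_0$ is convex.

If $f(s)\ge E(v)+\eta$, then $f_0(s)-f_0(0)\ge2\eta/3$. Convexity gives $f_0'(s)\ge2\eta/3$, so $f'(s)>0$. Thus, once $f$ reaches $E(v)+\eta$, it increases strictly up to $f(1)=E(u)$. Since $E(y_s)\le f(s)$, the lemma follows. ∎

## 3. Sublevel sets in the absence of stable spheres

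**From now on we assume that alternative (c) fails.**

**Lemma 5.** *Consider $E$-stable harmonic maps $u:D\to K$ with $E(u)\le W$.*

*(i) They satisfy a uniform bound $|\nabla u(0)|\le C$.*

*(ii) For each $\delta>0$ there is $\varepsilon>0$ such that, if the trace of $u$ lies within $\varepsilon$ of a point $p\in K$, then $u(D)$ lies within $\delta$ of $p$.*

*Proof.* (i) Suppose $|\nabla u_k(0)|\to\infty$. Choose $z_k$ maximizing $(\frac12-|z|)|\nabla u_k(z)|$ on $|z|\le\frac12$, and rescale about $z_k$ so that the gradient there has norm one. By (H4), a subsequence converges to a nonconstant $E$-stable harmonic map $\mathbb C\to K$ of energy at most $W$. By (H2) this is a stable minimal sphere, a contradiction.

(ii) Otherwise there are maps $u_k$ with traces within $1/k$ of points $p_k\to p$ and, after composition with Möbius transformations, $|u_k(0)-p_k|>\delta$. By (i), applied on subdiscs, a subsequence converges locally smoothly and weakly in $H^1$. The limit is harmonic, has constant trace $p$, and differs from $p$ at $0$. This contradicts (H1) and (H3). ∎

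The next lemma upgrades weak convergence to uniform closeness, without crossing any energy barrier.

**Lemma 6.** *Let $u_k\to u$ in $X$ with $E(u_k)\le W$, and let $\delta>0$. After passing to a subsequence, one can assign to each $w\in\{u,u_1,u_2,\dots\}$ a continuous map $\hat w\in X$ of the same length, such that:*

1. *$w$ and $\hat w$ lie in a connected subset of $\{E\le E(w)\}$;*
2. *either $\hat w=w$ or $E(\hat w)<E(w)$;*
3. *$\|\hat u_k-\hat u\|_\infty\le\delta$.*

*If $u$ is continuous, one may take $\hat u=u$. If $u_k$ is $E$-stable and harmonic, one may take $\hat u_k=u_k$.*

*Proof. Choice of a grid.* Take $\varepsilon$ from Lemma 5(ii) for $\delta/2$. Divide $C_1$ into $n$ equal strips in each coordinate direction. In each strip choose a coordinate line $\ell$ with
$$\int_\ell|\nabla u|^2\le2n\int_{\rm strip}|\nabla u|^2 .$$
Such choices form a set of positive measure. These lines and the two boundary circles form a grid $G$, whose cells are rectangles with sides at most $4\pi/n$.

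By Cauchy–Schwarz, the oscillation of $u$ on an interior edge is at most $(8\pi\int_{\rm strip}|\nabla u|^2)^{1/2}$. This is uniformly small for large $n$. The oscillation on boundary edges is small because the traces are continuous. Fix $n$ so that all these oscillations are less than $\varepsilon/8$.

For almost every choice of lines, $u$ and all the $u_k$ restrict continuously to $G$. By Fatou's lemma, for almost every choice some subsequence of $u_k$ is bounded in $H^1$ on all the interior lines. It therefore converges uniformly to $u$ there. On the boundary, the convergence is uniform by Lemma 1.

Thus for each cell $\Omega$ there is $p_\Omega\in K$ such that $u(\partial\Omega)$, and $u_k(\partial\Omega)$ for large $k$, lie within $\varepsilon$ of $p_\Omega$. If $u$ is continuous, we take $n$ so large that $u(\Omega)$ also lies within $\delta/2$ of $p_\Omega$.

*Minimization on a component.* For $w=u$ or $w=u_k$, the set
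$$Z=\{v\in X:\ L(v)=L(w),\ v=w\text{ on }G,\ E(v)\le E(w)\}$$
is compact. So is its connected component containing $w$. Let $\hat w$ minimize $E$ on this component, choosing $\hat w=w$ if possible. This gives 1 and 2.

Take a variation with $a_s=I$ and with $\xi$ supported in one cell. Suppose $F_{\hat w}'(0)\ne0$ or $F_{\hat w}''(0)<0$. Then $\Phi(\hat w,s)$, for small $s$ of a suitable sign, is a path in $Z$ from $\hat w$ to maps of lower energy. This is impossible.

So $\hat w$ is harmonic and $E$-stable in each cell. Cells are conformally discs. By (H1), $\hat w$ is continuous, and by Lemma 5(ii), $\hat w(\Omega)$ lies within $\delta/2$ of $p_\Omega$. This gives 3. In the two special cases of the statement, the unmodified map already has this property. ∎

**Proposition 7.** *Let $c\le W$.*

*(i) The classes of $\sim_c$ are open, and hence closed, in $\{E<c\}$.*

*(ii) If local minimizers of energy $c$ converge to $u\in X$, then $E(u)=c$.*

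*(iii) A relative minimizer of energy $c$ is a local minimizer. If it is strict, its rotation orbit is open in $\{E\le c\}$.*

*Proof.* For (i) and (ii), let $u_k\to u$ with $E(u_k)\le c$ and $E(u)<c$. Choose $\eta$ with $E(u)+2\eta<c$, and apply Lemma 6 with $\delta=\delta(\eta)$. Let $v_k$ be $\hat u$ rescaled to length $L(u_k)$. For large $k$, the rescaling path from $\hat u$ to $v_k$ has energy at most $E(u)+\eta$. Lemma 4 applies to $\hat u_k$ and $v_k$.

If $E(u_k)<c$, we obtain
$$u_k\sim_c\hat u_k\sim_cv_k\sim_c\hat u\sim_cu$$
along a subsequence. Since the sequence was arbitrary, this proves (i).

If the $u_k$ are local minimizers of energy $c$, take $\hat u_k=u_k$. Lemma 4 gives a path ending at $u_k$ whose other points have energy less than $c$. This contradiction proves (ii).

For (iii), let $u$ be the relative minimizer, and let $u_k\to u$ with $E(u_k)\le c$. Apply Lemma 6 with $\hat u=u$ and $\delta\to0$. Along a diagonal subsequence, $\hat u_k\to u$ uniformly. Since $E(\hat u_k)\le E(u)$, the convergence is also strong in $H^1$.

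Hence $E(\hat u_k)\ge c$ for large $k$. It follows that $E(u_k)=c$ and $\hat u_k=u_k$. If $u$ is strict, $u_k$ is then a rotation of $u$. The same argument applies at every rotation of $u$. ∎

Next we rule out degeneration of the boundary values.

**Lemma 8.** *(i) Let $v_k\in X$ be $E$-stable harmonic maps with $E(v_k)\le W$, with bounded lengths, and with $\int|\partial_tv_k|^2=\int|\partial_\theta v_k|^2$. Then a subsequence converges in $X$.*

*(ii) If $E(A)<c\le W$ and $L$ is bounded on $U_c$, then $\overline{U_c}$ is compact.*

*Proof.* (i) For a harmonic map $v$, the quantity
$$H=\int_{\{t\}\times S^1}(|v_t|^2-|v_\theta|^2)$$
is independent of $t$, since its derivative is $2\int v_t\cdot\Delta v=0$. So $H=0$ for each $v_k$. By Lemma 5(i), a subsequence converges weakly in $H^1$, and smoothly in the interior, to a harmonic map $v$ with $H=0$. By Lemma 1, both traces of $v$ are continuous.

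Suppose that one trace is constant. By (H1), $v$ is smooth up to that boundary circle. There $v_\theta=0$, and $H=0$ gives $v_t=0$. Extend $v$ across the circle by the constant. The extension is weakly harmonic, so $v$ is constant by (H1) and (H3). This contradicts $\Gamma_1\cap\Gamma_2=\emptyset$. Thus $v\in X$.

(ii) Let $u_k\in U_c$. Let $Z_k$ be the set of maps in $X$, of any length, with the same traces as $u_k$ and energy at most $E(u_k)$. The component of $u_k$ in $Z_k$ is closed and lies in $U_c$. It has bounded length and fixed traces, so it is compact.

Let $v_k$ minimize $E$ on this component. As in Lemma 6, $v_k$ is harmonic and $E$-stable. Rescaling $t$ shows that $\int|\partial_tv_k|^2=\int|\partial_\theta v_k|^2$. By (i), the traces of $v_k$ subconverge to monotone parametrizations. These are also the traces of $u_k$, so $u_k$ subconverges in $X$. ∎

**Lemma 9.** *Let $u\in X$ have energy $c\le W$. Consider a variation such that either*

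- *(α) there is one parameter and $F_u'(0)<0$; or*
- *(β) $F_u'(0)=0$ and $F_u''(0)$ is negative definite.*

*For small $\sigma>0$, put $S=\{\sigma\}$ in case (α) and $S=\{|s|=\sigma\}$ in case (β). Then $\max_SF_u<c$.*

*Moreover, if $w_k\to u$ and $E(w_k)\le c$, there is $s\in S$ such that infinitely many $w_k$ lie in the closure of the $\sim_c$-class of $\Phi(u,s)$. Those among them with energy less than $c$ lie in the class itself.*

*Proof.* Choose $\sigma$ so that $F_u'<0$, respectively $F_u''<0$, on $|s|\le\sigma$. This gives the first claim.

The convergence $w_k\to u$ is strong, so the same inequality holds for $F_{w_k}$ when $k$ is large. Choose $s_k\in S$ with $F_{w_k}'(0)s_k\le0$. Then $\tau\mapsto F_{w_k}(\tau s_k)$ is strictly decreasing on $[0,1]$. By (2.2), the maps $\Phi(w_k,\tau s_k)$ with $0<\tau\le1$ lie in a single class, whose closure contains $w_k$.

Along a subsequence $s_k\to s$, and so $\Phi(w_k,s_k)\to\Phi(u,s)$. Proposition 7(i) gives the remaining claims. ∎

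## 4. Long annuli

Call $u\in X$ *terminal* if $E(u)\le W$ and the following hold. The variations here have one parameter.

- **(T1)** $F_u'(0)\ge0$ whenever $\int(a_s^{11}-1)\le0$ for $s\ge0$.
- **(T2)** $F_u''(0)\ge0$ whenever $\int(a_s^{11}-1)=0$ for all $s$.
- **(T3)** For every $\eta>0$, if $v\in X$ satisfies $L(v)=L(u)$ and $\|u-v\|_\infty\le\delta(\eta)/2$, then $E(v)\ge E(u)-\eta$.

A terminal map is harmonic and $E$-stable, and satisfies (2.5). Every local minimizer of energy at most $W$ is terminal, by (2.2) and Lemma 4.

**Lemma 10.** *Let $E(A)<c<W$, and let $u$ maximize $L$ on the compact set $\overline{U_c}$. Then $E(u)=c$ and $u$ is terminal.*

*Proof.* Every element of $U_c$ can be stretched slightly within $U_c$. Therefore
$$L(v)<L(u)\qquad\text{for all }v\in U_c.\tag{4.1}$$
In particular $u\notin U_c$, so $E(u)=c$ by Proposition 7(i). Choose $u_k\in U_c$ converging to $u$.

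If (T1) fails, Lemma 9(α) gives $\Phi(u,\sigma)\in U_c$. This contradicts (2.3) and (4.1).

For a variation as in (T2), condition (T1) applied to $\pm s$ gives $F_u'(0)=0$. If $F_u''(0)<0$, Lemma 9(β) gives the same contradiction.

Suppose that $v$ violates (T3). The map $u$ is continuous by Lemma 3, so Lemma 6 gives maps $\hat u_k\in U_c$ within $\delta(\eta)/2$ of $u$. Let $v_k$ be $v$ rescaled to length $L(u_k)$. For large $k$ we have $v\sim_cv_k$ and $E(v_k)+\eta<c$. Lemma 4 gives $v_k\sim_c\hat u_k$. Thus $v\in U_c$, contradicting (4.1). ∎

**Proposition 11.** *If there are terminal maps $u_j$ with $L_j=L(u_j)\to\infty$ and $E(u_j)\to W$, then alternative (b) holds.*

*Proof.* We pass to subsequences freely.

**Step 1: the neck shrinks to a point.** First,
$$\lim_{T\to\infty}\limsup_j\ \sup_{T\le t\le L_j-T}|\nabla u_j|=0.\tag{4.2}$$
Otherwise, by Lemma 5(i), suitable translates converge to a nonconstant $E$-stable harmonic map on $\mathbb R\times S^1$ of energy at most $W$. By (H2) this is a stable minimal sphere.

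We now use a standard differential inequality (cf. [LW]). Write $u=u_j$ and $f(t)=\int_{S^1}|u_\theta|^2$. Suppose $|\nabla u|\le\varepsilon$ for $T\le t\le L_j-T$. By (2.5) we have $|u_t|\le|u_\theta|$, so
$$|\Delta u|\le C|\nabla u|^2\le C'\varepsilon|u_\theta|$$
on this region. For small $\varepsilon$, Wirtinger's inequality gives
$$\tfrac12f''=\int_{S^1}\big(|u_{t\theta}|^2+|u_{\theta\theta}|^2-u_{\theta\theta}\cdot\Delta u\big)\ge\tfrac12f .$$
By the maximum principle,
$$f(t)\le2\pi\varepsilon^2\big(e^{T-t}+e^{t-L_j+T}\big).\tag{4.3}$$

Since $\int_{S^1}|u_t|\le\sqrt{2\pi f}$, the mean of $u$ over circles varies by at most $C\varepsilon$ on this region. The image of each circle has length at most $2\pi\varepsilon$. With $P=\lim u_j(L_j/2,0)$, we obtain
$$\lim_{T\to\infty}\limsup_j\ \sup_{T\le t\le L_j-T}|u_j-P|=0.\tag{4.4}$$

The constant $h_j$ in (2.5) satisfies $2\pi h_j\le f(L_j/2)$. So by (4.3),
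$$E(u_j)-\operatorname{Area}(u_j)=\tfrac12\int\big(|\partial_\theta u_j|-|\partial_tu_j|\big)^2\le\pi h_jL_j\to0.\tag{4.5}$$

**Step 2: the discs.** Use $z=e^{-t+i\theta}$ to identify the first half of $C_{L_j}$ with $\{r_j\le|z|\le1\}$, where $r_j=e^{-L_j/2}$. Fill the hole with the Euclidean harmonic extension, obtaining $\tilde u_j\in H^1(D,\mathbb R^m)$. By (4.2), the added energy tends to zero.

Let $n_j$ be any Möbius transformations of $D$, and suppose $n_j^{-1}(0)\to z_*\in\overline D$. We have
$$|n_j(z)|\ge\tfrac12|z-n_j^{-1}(0)|,\tag{4.6}$$
so the preimages of the holes shrink to $z_*$. By Lemma 5(i) and (H2), $\tilde u_j\circ n_j$ subconverges to an $E$-stable harmonic map $D\to K$. The convergence is weak in $H^1$, and locally smooth on $D\setminus\{z_*\}$. By (4.5), the limit is weakly conformal.

Choose Möbius transformations $m_j$ so that the traces of $\tilde u_j\circ m_j$ satisfy the three-point condition. By Lemma 1 these traces converge uniformly. The limit $v_1$ of $\tilde u_j\circ m_j$ is therefore a minimal disc spanning $\Gamma_1$, continuous on $\overline D$.

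Put $v_{1,j}=v_1\circ m_j^{-1}$. We claim that
$$v_{1,j}(0)\to P,\qquad \sup_{r_j\le|z|\le1}|u_j-v_{1,j}|\to0.\tag{4.7}$$

We first show that, for any $n_j$, the sequences $\tilde u_j\circ n_j$ and $v_{1,j}\circ n_j$ subconverge to the same limit. If $m_j^{-1}\circ n_j$ subconverges to a Möbius transformation $g$, both limits equal $v_1\circ g$. Otherwise $m_j^{-1}\circ n_j$ subconverges, on $\overline D$ minus one boundary point, to a constant $\zeta\in\partial D$. The second limit is then the constant $v_1(\zeta)$. The first limit has the same trace, because the difference of the traces tends to zero uniformly. By (H3) it is the same constant.

Take $n_j=\mathrm{id}$, and call the common limit $w$. Then $v_{1,j}\to w$ locally uniformly in $D$, and $u_j\to w$ locally uniformly in $D\setminus\{0\}$. By (4.4), $w(0)=P$ and $u_j-w\to0$ uniformly on $r_j\le|z|\le\frac12$. This proves the first claim in (4.7), and the second for $|z|\le\frac12$.

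Suppose the second claim fails at points $z_j$ with $\frac12\le|z_j|<1$. Choose $n_j$ with $n_j(0)=z_j$. Then $|z_*|\ge\frac12$, so the two sequences have the same limit at $0$. This is a contradiction, and (4.7) follows.

The second half of the cylinder gives $v_2$ and $v_{2,j}$ in the same way. By (4.7),
$$P\in v_1(\overline D)\cap v_2(\overline D).$$

**Step 3: the area.** Lower semicontinuity gives $E(v_1)+E(v_2)\le W$.

By Lemma 5(i), the maps $v_{i,j}$ have uniformly bounded gradients on $|z|\le\frac12$. So in cylinder coordinates both tend to $P$ in $C^1$ on the band $|t-L_j/2|\le1$. Define $y_j\in X$ to be $v_{1,j}$ to the left of this band and $v_{2,j}$ to the right. On the band, interpolate linearly and apply $R\circ\Pi$. Then
$$\|y_j-u_j\|_\infty\to0,\qquad E(y_j)\le E(v_1)+E(v_2)+o(1).$$
Condition (T3) gives $E(v_1)+E(v_2)\ge W$. The discs are conformal, so their total area is $W$.

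**Step 4: stability for area.** Suppose that a normal field $\xi$ along $v_1$, compactly supported away from the boundary and the branch points, has negative second variation of area. By a logarithmic cutoff, we may assume that its support avoids $z_*=\lim m_j^{-1}(0)$. Let $a_s$ be the matrices on $D$ associated with $\xi$ as in (2.4).

Transplant $(\xi,a_s)$ to $C_{L_j}$ using $m_j$ and the coordinate $z$. By (4.6), the transplanted variation is supported in $\{t\le T\}$, with $T$ independent of $j$. The coordinate change preserves angles, so the new matrices $a_{j,s}$ are conjugates of $a_s$ by orthogonal matrices independent of $s$. Hence the functions
$$\lambda_j(s)=\int_{\{t\le T\}}(a_{j,s}^{11}-1)$$
vanish at $0$ and are uniformly bounded in $C^2$ near $0$.

We compensate for $\lambda_j$ in the neck. Let $\varphi_j$ be the translate to the band $|t-L_j/2|<1$ of a fixed bump function of integral one. On that band set
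$$a_{j,s}=\operatorname{diag}\big(1-\lambda_j(s)\varphi_j,\ (1-\lambda_j(s)\varphi_j)^{-1}\big).$$
The resulting variation satisfies $\int(a^{11}_{j,s}-1)=0$ for all $s$. So $F_{u_j}''(0)\ge0$ by (T2).

The contribution of the band to $F_{u_j}''(0)$ tends to zero by (4.2). By conformal invariance and smooth convergence on $\operatorname{supp}\xi$, the remaining contribution tends to the second variation of area of $v_1$ along $\xi$. That number is negative, a contradiction. Thus $v_1$ is stable, and likewise $v_2$. ∎

## 5. Proof of Theorem A

We first record a homotopy invariant, in the spirit of [SY]. For $u\in X$, almost every segment $u(\cdot,\theta)$ is a continuous path from $\Gamma_1$ to $\Gamma_2$. Any two of these paths are homotopic, with endpoints moving on the curves. Indeed, fill the rectangle between them by an energy minimizer with the same trace; it is continuous by (H1). Call the common homotopy class the *type* of $u$.

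The type is locally constant on each sublevel set. For if $u_k\to u$ with bounded energy, then by Fatou's lemma, on almost every segment some subsequence converges uniformly.

If $\pi_2(K)=0$, continuous annuli of the same type are homotopic through maps with monotone boundary values. To see this, take a homotopy on one segment. Interpolate linearly between the corresponding lifts $\alpha$ on the two boundary circles, and extend over the remaining two-cell.

Recall that (c) is assumed to fail. By Proposition 7(iii), $A$ is a local minimizer, and a minimal annulus of energy $W$ that is not a local minimizer is unstable. If $A$ is strict, its rotation orbit is compact and open in $\{E\le E(A)\}$, so $W>E(A)$ by Lemma 2.

There are three cases.

**Case 1: $W=E(A)$.** Let $Y$ be the set of local minimizers of energy $W$ having the type of $A$. It contains $A$ and is open in $\{E\le W\}$. If $L$ is unbounded on $Y$, Proposition 11 gives (b).

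Otherwise $\overline Y$ is compact, by Lemma 8(i). By Lemma 2, $Y$ is not compact, so there is $u\in\overline Y\setminus Y$. By Proposition 7(ii), $E(u)=W$. Thus $u$ is a strong limit of local minimizers, and $F_u'(0)=0$ and $F_u''(0)\ge0$ for every variation.

By Lemma 3 and (2.4), $u$ is a minimal annulus of index zero. It has the type of $A$ but is not in $Y$, so it is not a local minimizer. This gives (a).

**Case 2: $W>E(A)$ and $L$ is unbounded on $U_W$.** Choose $c_j\uparrow W$. Since $U_W=\bigcup_jU_{c_j}$, Lemma 10 gives terminal maps of energy $c_j$ whose lengths tend to infinity. Proposition 11 gives (b).

**Case 3: $W>E(A)$ and $L$ is bounded on $U_W$.** By Lemma 8(ii), $Y=\overline{U_W}$ is compact. By Lemma 2, it is not open in $\{E\le W\}$. So there are $u\in Y$ and sequences
$$u_k\to u,\quad u_k\in U_W,\qquad\text{and}\qquad w_k\to u,\quad w_k\notin Y,\quad E(w_k)\le W.$$

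We claim that $E(u)=W$. Otherwise, Proposition 7(i) gives an open neighbourhood $O$ of $u$ with $O\cap\{E<W\}\subset U_W$. Then $E\ge W$ on the open set $O\setminus Y$. So for large $k$ the maps $w_k$ are local minimizers of energy $W$, contradicting Proposition 7(ii).

Since $E(u_k)<W$, the map $u$ is not a local minimizer.

Suppose that some variation at $u$ satisfies Lemma 9(α), or satisfies Lemma 9(β) with two parameters. Then $S$ is a point or a circle, so $\Phi(u,S)$ lies in a single $\sim_W$-class. Lemma 9, applied to $u_k$, shows that this class is $U_W$. Applied to $w_k$, it shows that infinitely many $w_k$ lie in $Y$. This is a contradiction. (Bounding the index through local disconnectedness of a sublevel set is an idea of Hofer [Ho].)

Hence $F_u'(0)=0$ for every variation, and $u$ is a minimal annulus by Lemma 3. By (2.4), its index is at most one. It has area $W$ and the type of $A$. This gives (a) and completes the proof. ∎

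### Deduction of Kim's theorem

Under (C1), let $K$ be a closed ball, concentric with and contained in the given ball, that contains the image of $A$. By Hessian comparison, the squared distance from the centre is strictly convex on $K$. So $\partial K$ is strictly convex and $K$ contains no minimal sphere. An annulus that is not a relative minimizer in $K$ is not one in the larger ball either.

Under (C2), take $K=N$. There is no minimal sphere, and $\pi_2(K)=0$, so the annulus in (a) lies in the prescribed homotopy class.

In both cases (c) fails. If (b) holds, the two discs intersect, so under Kim's hypothesis at least one of them does not have least area. Otherwise (a) gives the unstable annulus. This deduction uses neither strictness of $A$ nor $C^3$ regularity of the curves.
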